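\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Pn}{{\mathcal P}_n}
\newcommand{\ep}{\epsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of integrability of\\ the pentagram map in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Khesin--Soloviev theorem that the higher
pentagram map is completely integrable. Polygons are built from an algebraic
curve by expanding one meromorphic function in two bases, and this function
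turns out to be the pentagram image. Along with the Lax form, we obtain
independent integrals, linear motion on Jacobians, and an invariant symplectic
structure, in any dimension and for any number of vertices.
\end{abstract}

\section*{Introduction}

Schwartz's pentagram map \cite{Sch} replaces a plane polygon by the one cut out
by its shortest diagonals. Its integrability was established in \cite{OST,Sol},
see also \cite{Wei}. Khesin and Soloviev \cite{KS12} found an analogue in
dimension $d$. Their main result, \cite[Theorem 2.6]{KS12}, says that under a
conjectural scaling invariance this map is completely integrable and has an
explicit Lax matrix. For $d=3$ they also describe the invariant tori, the
motion along them, and a symplectic structure. In this paper we prove their
theorem without the scaling assumption, and in this strong sense for every $d$.

\begin{main}
For all $d\ge2$ and all $n$ the pentagram map on the $dn$-dimensional space of
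twisted $n$-gons in $\CP^d$ is completely integrable. Namely:

{\rm (a)} it has a Lax form with a spectral parameter, valid for closed
polygons as well (Theorem \ref{lax});

{\rm (b)} it has $d(\fl{n/2}+1)$ independent integrals, whose generic level set
is birationally a finite union of Jacobians of dimension $g=d\fl{(n-1)/2}$, and
it acts on these by translations (Theorem \ref{spectral});

{\rm (c)} it is Arnold--Liouville integrable on symplectic leaves of dimension
$2g$ (Theorem \ref{symp}).
\end{main}

For even $d\ge4$ the scaling and the Lax matrix printed in \cite{KS12} need a
correction, due to Mar\'i Beffa \cite{MB}. We prove the corrected statement,
and check in Section \ref{scaling} that the printed scaling fails.

Note that the scaling invariance was first proved for all $d$ in \cite{MB}, by
a study of Cramer determinants. The simplest proof of a Lax form known to us is
that of Izosimov \cite{Iz} and Izosimov--Khesin \cite{IK}. They treat the map
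as a refactorization in the Poisson--Lie group of pseudo-difference operators,
which also yields commuting integrals. Their independence and the invariant
tori are not obtained there, and Liouville and algebraic integrability are left
open in \cite{Iz}. For $d=3$ parts (b) and (c) are proved in \cite{KS13} by
means of explicit formulas for the map, Puiseux expansions, the divisors of
Floquet--Bloch solutions, direct and inverse spectral transforms, and the
Krichever--Phong formula. We know of no earlier proof of (b) and (c) for
$d\ge4$.

Our proof of (a) is one identity, which leads directly to the matrix of
\cite{KS12}. It uses no pseudo-difference operators, but its two ideas are
known: the description of a new vertex by two planes comes from \cite{MB}, and
the count of $d+2$ linear forms in $d+1$ variables from \cite{Iz,IK}. The main
simplification lies in passing from the Lax matrix to complete integrability.
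We never compute the spectral curve of a polygon or the asymptotics of its
eigenvectors. We start from a generic curve, write down a polygon and its image
by the single formula \eqref{key}, and count dimensions to see that almost all
polygons arise in this way. The residue theorem then takes the place of both
the Poisson--Lie theory and the Krichever--Phong formula. Constructing
difference equations from divisors is a classical method \cite{Kr,vMM}, and our
version is closest to Fock's for dimer models \cite{Fock}. We use no results of
these papers, only standard facts on algebraic curves.

Section 1 contains the whole proof. In Section 2 we compare our formulas with
those of \cite{KS12} and, for completeness, derive the continuous limit.

\section{Integrability of the higher pentagram map}

Throughout, $d\ge2$, $p=\lceil d/2\rceil$, and $q=\fl{d/2}$. Thus the numbers
$0,\dots,d+1$ split into the even ones $0,2,\dots,2p$ and the odd ones
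$1,3,\dots,2q+1$.

\begin{definition}
A {\it twisted $n$-gon} is a sequence of points $v_j\in\CP^d$, $j\in\Z$,
together with a monodromy $M\in SL_{d+1}$, such that $v_{j+n}=Mv_j$ and any
$d+1$ consecutive points are independent. It is {\it closed} if $M$ is scalar.
Let $\Pn$ be the space of twisted $n$-gons modulo $SL_{d+1}$. Denote by $\Pi_j$
the hyperplane through $v_j,v_{j+2},\dots,v_{j+2d-2}$. The {\it pentagram map}
is given, in the labelling of \cite{KS12}, by
$$
Tv_{j+p}=\Pi_{j+2-d}\cap\dots\cap\Pi_j\cap\Pi_{j+1}.
$$
\end{definition}

We say that $T$ is defined at a polygon if all $\Pi_j$ are hyperplanes and
these intersections are points forming a twisted $n$-gon. This condition is
open. By the Vandermonde determinant it holds for $v_j=(t_0^j:\dots:t_d^j)$
with distinct nonzero $t_i^2$.

Lift the vertices to vectors with $V_{j+n}=MV_j$. They satisfy a difference
equation with $n$-periodic coefficients
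\begin{equation}\label{rec}
\sum_{k=0}^{d+1}a_{j,k}V_{j+k}=0,\qquad a_{j,d+1}=-1,\qquad
\prod_{j=0}^{n-1}(-1)^da_{j,0}=\det M=1 .
\end{equation}
Conversely, a basis of solutions of such an equation gives a twisted $n$-gon.
Hence $\Pn$ is the space of equations \eqref{rec} modulo periodic rescalings of
the $V_j$. If no $a_{j,1}$ vanishes, the conditions $a_{j,0}=a_{j,1}$, $0<j<n$,
fix the rescaling up to a common factor. So $\Pn$ is irreducible of dimension
$dn$. If $\gcd(n,d+1)=1$, the shift by $d+1$ is transitive on $\Z/n$, and one
can fix the rescaling by $a_{j,0}=(-1)^d$ instead. The remaining $a_{j,k}$ are
then the coordinates of \cite{KS12}.

\subsection{The zero-curvature equation}

Insert a parameter $\mu\in\C^*$ into the difference equation:
\begin{equation}\label{mu}
\sum_{k=0}^{d+1}a_{j,k}\,\mu^{\fl{k/2}}\psi_{j+k}=0 .
\end{equation}
For a solution $\psi$, denote the even half of this sum by $\varphi_j$, so that
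\begin{equation}\label{key}
\varphi_j=\sum_{i=0}^{p}a_{j,2i}\,\mu^i\psi_{j+2i}
=-\sum_{i=0}^{q}a_{j,2i+1}\,\mu^i\psi_{j+2i+1}.
\end{equation}

\begin{lemma}\label{half}
Suppose that $T$ is defined at $v$. Then $Tv$ has a lift, with coefficients
$\tilde a_{j,k}$, such that for any $\mu$ and any solution $\psi$ of \eqref{mu}
the sequence $\tilde\psi_{j+p}:=\varphi_j$ solves \eqref{mu} with $\tilde a$ in
place of $a$.
\end{lemma}

\begin{proof}
Let $W_j$ be the vector \eqref{key} for $\mu=1$, $\psi=V$. It is nonzero, since
$a_{j,0}\ne0$ and $v_j,v_{j+2},\dots,v_{j+2p}$ are among the $d$ independent
points spanning $\Pi_j$. For $j+2-d\le m\le j+1$ the hyperplane $\Pi_m$
contains all those of $v_j,\dots,v_{j+d+1}$ whose index has the parity of $m$,
and so it contains $W_j$. Thus $\tilde V_{j+p}:=W_j$ is a lift of $Tv$.

Write $\varphi_{j+k}$ by the first formula in \eqref{key} for odd $k$, and by
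the second for even $k$. With $a_{j,i}=0$ for $i<0$ and for $i>d+1$, this gives
\begin{equation}\label{hur}
\mu^{\fl{k/2}}\varphi_{j+k}
=(-1)^{k+1}\sum_{r=0}^{d}a_{j+k,\,2r+1-k}\;\bigl(\mu^r\psi_{j+2r+1}\bigr),
\qquad k=0,\dots,d+1 .
\end{equation}
These are $d+2$ linear forms in the $d+1$ bracketed quantities, and their
coefficients do not depend on $\mu$. Take $\mu=1$, $\psi=V$. The $W_{j+k}$ span
$\C^{d+1}$, so the $V_{j+2r+1}$ form a basis. Therefore the relation
$\sum_k\tilde a_{j+p,k}W_{j+k}=0$ is a relation among the forms themselves, and
it holds for all $\mu$ and $\psi$.
\end{proof}

\begin{theorem}\label{lax}
Let $\Lambda(\lambda)$ be the $d\times d$ matrix
$\diag(\lambda,1,\dots,1,\lambda)$ for odd $d$ and
$\diag(1,\lambda,\dots,1,\lambda)$ for even $d$, with alternating entries. Put
$$
L_j(\lambda)=\left(\begin{array}{c|c}
0\ \cdots\ 0 & a_{j,0}\\ \hline
\Lambda(\lambda) & \begin{matrix}a_{j,1}\\ \vdots\\ a_{j,d}\end{matrix}
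\end{array}\right)^{-1}.
$$
At every twisted or closed polygon where $T$ is defined, and for any lifts of
the polygon and of its image, the matrices $\tilde L_j$ of the image satisfy
$$
\tilde L_j(\lambda)=P_{j+1}(\lambda)L_j(\lambda)P_j^{-1}(\lambda),
$$
where the $P_j$ are $n$-periodic in $j$ and rational in $\lambda$. In
particular, for $\gcd(n,d+1)=1$ one can take $a_{j,0}=\tilde a_{j,0}=(-1)^d$.
\end{theorem}

\begin{proof}
For the row $y_j=(\mu^{\fl{k/2}}\psi_{j+k})_{k=0}^d$ equation \eqref{mu} reads
$$
y_{j+1}=y_jK_j,\qquad K_j=L_j^{-1}(1)\,\diag(1,\mu^{-1},1,\mu^{-1},\dots).
$$
Thus $K_j=L_j^{-1}(1/\mu)$ for even $d$ and $K_j=\mu^{-1}L_j^{-1}(\mu)$ for odd
$d$. Take the map $\psi\mapsto\tilde\psi$ of Lemma \ref{half}, followed by the
periodic rescaling to the chosen lift of $Tv$. It has the form
$\tilde y_j=y_jC_j$, where $C_j$ is periodic in $j$ and is a Laurent polynomial
in $\mu$. The matrix $C_j$ is invertible at $\mu=1$, since the $W_j$ span
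$\C^{d+1}$. Computing $\tilde y_{j+1}$ in two ways, we get
$K_jC_{j+1}=C_j\tilde K_j$. Set $P_j=C_j^{-1}$.
\end{proof}

\begin{definition}
The {\it spectral function} of a polygon is
$\det\bigl(\mathrm{Id}-z(K_0\cdots K_{n-1})^{-1}\bigr)$.
\end{definition}

Its roots $z$ are the multipliers of the {\it Floquet--Bloch solutions} of
\eqref{mu}, i.e., of those with $\psi_{j+n}=z\psi_j$. It does not depend on the
lift, and it is preserved by $T$. Its highest term in $z$ is
$(-z)^{d+1}\mu^{np}/\det M$.

\subsection{Spectral curves}

Now we put polygons aside and consider the polynomial
\begin{equation}\label{R}
R(z,\mu)=1+\sum_{k=1}^d\ \sum_{(k-1)n\le 2l\le kn}I_{k,l}\,z^k\mu^l
+(-z)^{d+1}\mu^{np}
\end{equation}
with generic coefficients $I_{k,l}$. Its exponents are all the lattice points
of the quadrilateral $\Delta$ with vertices $(0,0)$, $(1,0)$, $(2q+1,nq)$,
$(2p,np)$. The number $N$ of the $I_{k,l}$ and the number $g$ of interior
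lattice points of $\Delta$ are
\begin{equation}\label{count}
N=d(\fl{n/2}+1),\qquad g=d\fl{(n-1)/2},\qquad\text{so that}\quad N+g=dn .
\end{equation}

We use the classical description of a generic polynomial with a given
two-dimensional Newton polygon, see \cite{Kh}. (Fixing two coefficients in
\eqref{R} only amounts to rescaling $R$ and $z$.)

\smallskip
{\it Such a polynomial is irreducible and defines a smooth curve in $(\C^*)^2$.
The genus of its smooth compactification $\Gamma$ is the number of interior
lattice points. A side of lattice length $\ell$ with primitive inner normal
$(\nu,\nu')$ contributes $\ell$ points at infinity, where $z$ and $\mu$ have
orders $\nu$ and $\nu'$. The terms on this side form a monomial times a
polynomial of degree $\ell$ in $w=z^{\nu'}\mu^{-\nu}$, whose roots are the
values of $w$ at these points.}
\smallskip

In our case, with $e=\gcd(n,2)$ and $\delta=p-q\in\{0,1\}$, the points at
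infinity are as follows:
$$
\begin{array}{c|c|c}
\text{side of }\Delta&\text{orders of }(z,\mu)&\text{points}\\ \hline
(0,0),\ (1,0)&(0,1)&\text{one point }O\\
(2q+1,nq),\ (2p,np)&(-n\delta,\,2\delta-1)&\text{one point }Q\\
(0,0),\ (2p,np)&(n,-2)/e&ep\text{ points of type }A\\
(1,0),\ (2q+1,nq)&(-n,2)/e&eq\text{ points of type }B
\end{array}
$$

\begin{definition}
A {\it marking} of $\Gamma$ is a pair of $2$-periodic sequences of divisors
$A_j$, $B_j$ of degrees $p$, $q$ of the following kind. For odd $n$, each $A_j$
is the sum of all points of type $A$. For even $n$, these points are divided
into two halves $A_0$ and $A_1$. The $B_j$ are formed likewise from the points
of type $B$. {\it Spectral data} consist of a polynomial \eqref{R}, a marking,
and the class of a divisor $D$ of degree $g$ on $\Gamma$.
\end{definition}

Put $S_j=\delta Q-A_j+B_j$. This divisor has degree $0$, and by the table
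$$
(z)=-(S_j+\dots+S_{j+n-1}),\qquad (\mu)=S_j+S_{j+1}+O-Q .
$$
Hence the divisors of degree $g$ defined by $D_0=D$, $D_{j+1}=D_j+S_j$ satisfy
\begin{equation}\label{D}
D_{j+n}=D_j-(z),\qquad D_{j+2}-(\mu)=D_j+Q-O .
\end{equation}

\subsection{Polygons and their dynamics from spectral data}

Let $H(E)$ be the space of meromorphic functions $f$ on $\Gamma$ with
$(f)+E\ge0$, so that $fH(E)=H(E-(f))$. By the Riemann--Roch theorem, for a
fixed $E$ and a generic class $[D]$ one has
\begin{equation}\label{RR}
\dim H(D+E)=\max(0,\,\deg E+1).
\end{equation}
We need this for finitely many classes of $E$ only.

Let $\psi_j$ span the line $H(D_j)$. By \eqref{D} we can choose these functions
so that $\psi_{j+n}=z\psi_j$.

\begin{lemma}\label{basis}
For a fixed $m\ge0$ and generic $[D]$, the functions $\mu^i\psi_{j+2i}$,
$0\le i\le m$, form a basis of $H(D_j+mQ)$.
\end{lemma}

\begin{proof}
By \eqref{D} the function $\mu^i\psi_{j+2i}$ lies in $H(D_j+iQ-iO)$. It does
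not lie in $H(D_j+(i-1)Q-iO)=0$. So these $m+1$ functions have different orders
at $Q$, while $\dim H(D_j+mQ)=m+1$.
\end{proof}

Here is the main step. Let $\varphi_j$ span the line
\begin{equation}\label{phi}
H(D_j+pQ-A_j)=H(D_{j+1}+qQ-B_j),
\end{equation}
where the two divisors are equal by the definition of $S_j$. This function
belongs both to $H(D_j+pQ)$ and to $H(D_{j+1}+qQ)$. {\it Its expansions in the
two bases of Lemma \ref{basis} have exactly the form \eqref{key}, and we take
them as the definition of the constants $a_{j,k}$.}

The first and last coefficients of both expansions are nonzero. Indeed,
otherwise $\varphi_j$ would lie in the space \eqref{phi} with $O$ or $Q$
subtracted from the divisor, and that space is zero by \eqref{RR}. Normalize
$\varphi_j$ by $a_{j,d+1}=-1$. Then $\varphi_{j+n}=z\varphi_j$, and the
$a_{j,k}$ are $n$-periodic in $j$.

For generic $\mu$, the values of $\psi$ on the $d+1$ sheets of $\Gamma$ are
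Floquet--Bloch solutions of \eqref{mu} with distinct multipliers. So they form
a basis of solutions. The spectral function has the same roots in $z$ and the
same constant term as $R$, hence it equals $R$. Comparing the highest terms
gives $\det M=1$. Another choice of the $\psi_j$, or of $D$ in its class, at
most rescales the lift. We have thus assigned a point of $\Pn$ to generic
spectral data. Call this map $\Phi$. It is rational, because the spaces
$H(\cdot)$ involved have constant dimension and so depend algebraically on
generic data.

\begin{theorem}\label{spectral}
The map $\Phi$ is birational. Thus the spectral function of a polygon has the
form \eqref{R}, the $N$ integrals $I_{k,l}$ are independent, and their generic
level set is birational to a union of copies of the Jacobian of $\Gamma$, one
for each marking. The pentagram map acts by
\begin{equation}\label{shift}
[D]\mapsto[D+Z],\qquad Z=pQ-A_p-(S_{-p}+\dots+S_{-1}),
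\end{equation}
and the new marking is $\tilde A_{j+p}=A_{j+1}$, $\tilde B_{j+p}=B_j$. In
particular, $T$ is a translation of the Jacobian for odd $n$, while for even
$n$ its square is a translation of each copy.
\end{theorem}

\begin{proof}
First we show that $\Phi$ is injective on generic data. The polygon determines
its spectral function $R$, and so the curve $\Gamma$. At a generic point of
$\Gamma$ the Floquet--Bloch solution is unique up to a factor. Hence the
polygon determines the functions $\psi_i/\psi_j$ up to constants. By Lemma
\ref{basis} it determines the spaces
$$
\psi_j^{-1}H(D_j+gQ)=H(F_j+gQ),\qquad F_j:=D_j+(\psi_j).
$$
A divisor $E$ of degree $2g$ has no base points, so it is recovered from
$H(E)$. We therefore know all $F_j$. They give the class $[D]=[F_0]$ and the
divisors $S_j=F_{j+1}-F_j-(\psi_{j+1}/\psi_j)$, i.e., the marking.

By \eqref{count}, every component of the variety of spectral data has dimension
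$dn$. Since $\Pn$ is irreducible of the same dimension, the injective rational
map $\Phi$ is birational.

Now put $\tilde D_{j+p}=D_j+pQ-A_j$, the divisor in \eqref{phi}. Then
$$
\tilde D_0=D+Z,\qquad \tilde D_{j+p+1}-\tilde D_{j+p}=\delta Q-A_{j+1}+B_j .
$$
Thus the $\tilde D_j$ are the divisors attached to the new spectral data, and
$\tilde\psi_{j+p}=\varphi_j$ are the corresponding functions. Their values on
the sheets form a basis of solutions of equation \eqref{mu} for the polygon
built from the new data. By Lemma \ref{half} they also solve equation
\eqref{mu} for the pentagram image of the old polygon. So the two equations
coincide, and so do the two polygons.
\end{proof}

\subsection{The symplectic structure}

\begin{definition}
A {\it leaf} in $\Pn$ is obtained by fixing the $N-g$ integrals $I_{k,l}$ with
$(k,l)$ on the boundary of $\Delta$. Represent a generic class $[D]$ by its
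unique effective divisor $x_1+\dots+x_g$, where $x_i=(z_i,\mu_i)\in(\C^*)^2$,
and define a rational $2$-form on the leaf by
$$
\omega=\sum_{i=1}^g d\ln z_i\wedge d\ln\mu_i .
$$
\end{definition}

This is the usual form in separated variables, cf.\ \cite{GK}. The proof of its
invariance below is a version of Mumford's argument on rationally equivalent
zero-cycles \cite{Mum}.

\begin{theorem}\label{symp}
On a dense open subset of a generic leaf the form $\omega$ is symplectic and
$T$-invariant. The $g$ integrals $I_{k,l}$ with $(k,l)$ inside $\Delta$ are
independent and in involution there.
\end{theorem}

\begin{proof}
The $g$ interior monomials have degree at most $d$ in $z$, so they are linearly
independent on $\Gamma$. For generic $x_i$, the linear equations $R(x_i)=0$
therefore determine the interior coefficients. Hence $z_i,\mu_i$ are local
coordinates on the $2g$-dimensional leaf, and $\omega$ is symplectic. On a
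level set of the integrals each $x_i$ moves along a fixed curve. So the level
sets are Lagrangian, i.e., the integrals are in involution.

To prove invariance, consider the family of curves $\Gamma$ over a small
neighbourhood $U$ of a generic point of the leaf, and the form
$\eta=d\ln z\wedge d\ln\mu$ on its total space. Near a point at infinity take a
monomial $u$ of order $1$ and the monomial $w=z^{\nu'}\mu^{-\nu}$. The value
$c$ of $w$ at this point is constant on $U$, because the boundary coefficients
are fixed. Thus $\ln(w/c)=uh$ with $h$ holomorphic, and
$$
\eta=\pm\, d\ln u\wedge d\ln w=\pm\, du\wedge dh .
$$
So $\eta$ is holomorphic everywhere, and its pull-back to each section at
infinity $u=0$ is zero.

Let $\tilde x_i$ be the points attached to the image polygon. By \eqref{shift}
there is a meromorphic function $f$ on the family whose divisor is
$\sum\tilde x_i-\sum x_i-Z$. Write this divisor as $\sum m_\sigma\sigma$, where
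the $\sigma$ are disjoint sections. Fix a point of $U$ and two tangent vectors
$X_1,X_2$ at it. Contract the $3$-form $d\ln f\wedge\eta$ with local lifts of
$X_1,X_2$, and restrict the result to the fibre $\Gamma$. As the fibre is
one-dimensional, this does not depend on the lifts, and we get a meromorphic
$1$-form on $\Gamma$. Its poles lie on the sections $\sigma$. Taking lifts
tangent to $\sigma$, we see that its residue there is
$m_\sigma\,\sigma^*\eta(X_1,X_2)$. The residues sum to zero, and hence
$$
0=\sum m_\sigma\,\sigma^*\eta=\sum\tilde x_i^*\eta-\sum x_i^*\eta
=T^*\omega-\omega ,
$$
as required.
\end{proof}

This completes the proof of the Main Theorem.

\section{Explicit formulas and the continuous limit}

\subsection{The 3D case}

Let $d=3$ and let $n$ be odd. After the substitution $\mu=\lambda$,
$z=\lambda^{-n}k^{-1}$, the function $k^4R$ becomes the spectral function of
\cite{KS12}. The genus is $3\fl{n/2}$, and the boundary coefficients are, up to
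sign, the integrals $G_0$, $J_{\fl{n/2}}$, $I_0$ which define the leaves there.
In the notation of that paper $Q=O_1$, $B_j=O_2$, $O=O_3$, $A_j=W_1+W_2$, and
$$
Z=A_0-2B_0\sim O_1+O_3-W_1-W_2 .
$$
This is the shift of \cite[Theorem 1.10]{KS12} with the opposite sign, since
the eigenvectors there are columns, dual to our rows $y_j$. We do not treat two
further 3D statements of \cite{KS12}: the genus drop for closed polygons, and
the description of the symplectic form by the Krichever--Phong formula.

\subsection{Scaling invariance}\label{scaling}

Identity \eqref{hur} gives the map explicitly in any dimension. Up to a factor
independent of $k$, the coefficient $\tilde a_{j+p,k}$ is the minor obtained by
deleting row $k$ from the matrix
\begin{equation}\label{minor}
\bigl(a_{j+i,\,2r+1-i}\bigr)_{0\le i\le d+1,\ 0\le r\le d}\,.
\end{equation}

Lemma \ref{half} also contains the scaling invariance. For odd $d$ put
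$\mu=s^{-2}$ and $\psi_j=s^j\psi'_j$ in \eqref{mu}. This multiplies $a_{j,k}$
by $s$ for odd $k$ and keeps it for even $k$, as conjectured in \cite{KS12}.
For $d=2p$ put $\mu=s^{d+1}$ and $\psi_j=s^{-pj}\psi'_j$. This gives the
scaling of \cite{MB}:
$$
a_{j,2i}\to s^ia_{j,2i},\qquad a_{j,2i+1}\to s^{i-p}a_{j,2i+1}.
$$

The scaling printed in \cite{KS12} for $d=2p$ multiplies $a_{j,k}$ by $s^{-k}$
for $k\le p$ and by $s^{d+1-k}$ for $k>p$. It belongs to a dented map of
\cite{KS16}, and for $d\ge4$ it does not commute with $T$. Indeed, let $n=d+2$
and let $m$ be the odd one of $p+1$, $p+2$. Let $a_{j,0}=1$, and let all the
coordinates vanish except for small $x=a_{d+1,2}$, $y=a_{0,m}$,
$w=a_{m,d+3-m}$. For $j=0$, deleting row $2$ from \eqref{minor} leaves the
minor $\pm(x-yw)$. So $\tilde a_{p,2}=0$ exactly when $x=yw$. A scaling
commuting with $T$ has to preserve this condition, while the printed one
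multiplies $x$ by $s^{-2}$ and $yw$ by $s^{d-1}$.

\subsection{The continuous limit}

The other result of \cite{KS12} for arbitrary $d$ is independent of the above.
We follow the plan of \cite{OST,KS13}, with a covector in place of expansions
of determinants.

Let $G(x)\in\R^{d+1}$ be smooth with $\det(G,G',\dots,G^{(d)})=1$. Then $LG=0$
for a unique operator $L=\partial^{d+1}+u_{d-1}\partial^{d-1}+\dots+u_0$. Fix a
set of $d$ real numbers $t_i$, symmetric about $0$. Let $\xi_\ep(x)$ be the
covector that vanishes on all $G(x+t_i\ep)$, normalized by $\xi_\ep G^{(d)}=1$.
The {\it envelope} $G_\ep$ is the curve close to $G$ with unit Wronskian such
that $\xi_\ep G_\ep^{(j)}=0$ for $j<d$. Let $L_\ep$ be its operator.

\begin{theorem}
One has $L_\ep=L+c\,\ep^2\,[\partial^2+\frac2{d+1}u_{d-1},\,L]+O(\ep^4)$, where
$c=\sum t_i^2/(2d(d-1))$. Thus the continuous limit of $T$ is the $(2,d+1)$-KdV
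flow, with time $c\ep^2$.
\end{theorem}

\begin{proof}
Passing to divided differences, we see that $\xi_\ep=\xi+\ep^2\zeta+O(\ep^4)$
is smooth and even in $\ep$, with $\xi G^{(j)}=0$ for $j<d$ and for $j=d+1$. By
the Leibniz rule, the conditions $\xi_\ep Y^{(j)}=0$, $j<d$, on a vector
function $Y$ are equivalent to $\xi_\ep^{(j)}Y=0$, $j<d$. At $\ep=0$ these $d$
equations are independent and say that $Y$ is proportional to $G$, since
$\xi^{(i)}G^{(j)}$ is $0$ for $i+j<d$ and $\pm1$ for $i+j=d$. Hence
$G_\ep=G+\ep^2G_1+O(\ep^4)$ is well defined, smooth and even in $\ep$.

The function $t\mapsto\xi_\ep(x)G(x+t)$ is $\prod(t-t_i\ep)$ times a smooth
factor, which is even in $\ep$ and equals $1/d!+O(t^2)$ at $\ep=0$. Its
$\ep^2$-coefficient is therefore
$$
\zeta(x)G(x+t)=-c\,\frac{t^{d-2}}{(d-2)!}+O(t^d)=-c\,\xi(x)G''(x+t)+O(t^d).
$$
So the envelope conditions $\xi G_1^{(j)}+\zeta G^{(j)}=0$ become
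$\xi(G_1-cG'')^{(j)}=0$, $j<d$. Thus $G_1=FG$ with $F=c\partial^2+b$ for some
function $b$.

Write $L_\ep=L+\ep^2\dot L+O(\ep^4)$. From $L_\ep G_\ep=0$ we get
$(\dot L-[F,L])G=0$. This operator has order at most $d$, so it vanishes. Its
coefficient at $\partial^d$ gives $(d+1)b'=2c\,u_{d-1}'$. This fixes $b$ up to
a constant, which does not affect $[F,L]$.
\end{proof}

\end{document}
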